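\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{axE}{Axiom E}

\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\Tel}{\mathbf{S}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\Nm}{\mathsf{Nm}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\un}{\mathsf{un}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Psh}{\mathbf{PSh}}

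\begin{document}

\title{Semisimplicial types in every $\infty$-topos\\ via multimodal type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define semisimplicial types, uniformly in the dimension, in multimodal type theory with
univalence. The definition uses two adjoint modalities from the mode theory for guarded recursion
and one axiom at one of the two modes. Nothing is assumed at the other mode. Strict equality,
excluded middle, choice and Whitehead's principle are not used.

The axiom holds in every localic $\infty$-topos, including the topos of trees, and there the
definition takes place in ordinary homotopy type theory. The unconstrained mode can be any presheaf
$\infty$-topos. As a result, a single term produces the classifier of semisimplicial objects in
every Grothendieck $\infty$-topos. The proof covers types by sets over an acyclic base and descends
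coherence data along the resulting epimorphisms.
\end{abstract}

\section{Introduction}

Each mode of cubical multimodal type theory (Cubical MTT)~\cite{AKGB24} is a univalent type theory,
and its main models send modes to categories of presheaves. A type at such a mode is a coherent
diagram of types. These diagrams, however, are supplied by the semantics, one index category at a
time. We ask whether modalities can also help to \emph{define} coherent diagrams, in shapes which
depend on a variable of the theory. We show that they can by treating the standard test case.

\subsection*{Semisimplicial types}

A semisimplicial type consists of a type of points $A_0$, a family of edges $A_1(x,y)$, a family of
triangles indexed by three compatible edges, and so on. For each numeral $n$ one can write down the
type $\Tel_n$ of the first $n$ of these families. The problem, raised by Voevodsky and others in
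2012, is to give one function on $\N$ whose value at each numeral $n$ is equivalent to
$\Tel_n$~\cite{KS17,Buc19}. It is the first obstacle to defining $(\infty,1)$-categories in homotopy
type theory (HoTT).

The evident recursion fails. To describe the boundary of a simplex we need restriction maps, and to
define these in the next dimension we need them to compose. To prove that they compose in the next
dimension we need this proof to be coherent, and the demands never end. The established solutions
add new judgmental structure, such as a strict equality~\cite{Voe13,ACKS23} or a display
operator~\cite{KS23}.

\subsection*{Towards a modal definition}

We add no judgments to MTT. Instead we give each boundary a \emph{name} drawn from a set, so that
restriction of names composes with no coherence to check. If the map from names to boundaries is an
epimorphism, any homotopy between maps on boundaries can be defined on names. The missing coherence
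can then be rebuilt at each step of the recursion rather than carried through it.

A set has no epimorphism onto a higher type, but the total space of a \emph{family} of sets over an
acyclic base may have one. We construct such families from Axiom~E of Section~\ref{sec:enum}, which
says that small types are enumerated, in a universal way, by partial functions on a fixed set with
decidable equality. This holds for sheaves on a locale, but not in all $\infty$-toposes. Modalities
remove the restriction: the definition descends along a coreflection, and every presheaf
$\infty$-topos is coreflective in presheaves on a poset.

\subsection*{Contributions}

Write $\Tel_n(V)$ for the variant of $\Tel_n$ whose families take values in a type $V$ equipped with
$\El : V \to \U_0$. We prove the following.
\begin{enumerate}
\item In HoTT with Axiom~E there is a term $\SST_V : \N \to \U_1$ with
  $\SST_V(n) \simeq \Tel_n(V)$ for every numeral $n$ (Theorem~\ref{thm:main}).
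\item In MTT with univalence and modal extensionality, over modes $s,t$ joined by a coreflection,
  Axiom~E at mode $t$ yields such a term at mode $s$ (Theorem~\ref{thm:modal}).
\item Axiom~E holds in every localic $\infty$-topos (Theorem~\ref{thm:localic}), and the
  construction of (2) computes the classifier of semisimplicial objects in every Grothendieck
  $\infty$-topos (Theorem~\ref{thm:all}).
\end{enumerate}
Section~\ref{sec:background} collects background, and
Sections~\ref{sec:construction}--\ref{sec:semantics} prove these results in order.
Section~\ref{sec:cats} applies them to define $(\infty,1)$-categories at both modes of guarded
Cubical MTT. We do not settle the problem for HoTT without axioms, and we give no computation rule
for Axiom~E.

\section{Semisimplicial and acyclic types}
\label{sec:background}

Until Section~\ref{sec:modal} we work in HoTT~\cite{UF13} with cumulative univalent universes
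$\U_0 : \U_1 : \cdots$, natural numbers, pushouts and nullifications. Pairs satisfy the $\eta$-rule.
We never need path induction to compute judgmentally, so cubical path types may serve as identity
types. Paths compose in diagrammatic order, $p_*$ is transport, and $\equiv$ is judgmental equality.

\subsection{Semisimplicial types of fixed height}

A \emph{complex} $K$ is a finite ordinal with a decidable, downward closed collection of nonempty
subsets, its \emph{simplices}. An \emph{inclusion} $u : K \to L$ is a strictly increasing map
preserving simplices. Write $K_n$ for the set of simplices with $n+1$ elements, and $\partial^n$ for
the complex of proper nonempty subsets of $\{0,\dots,n\}$. Each $\tau \in K_n$ gives an inclusion
$\partial\tau : \partial^n \to K$, and $u \circ \partial\tau = \partial(u\tau)$. These definitions
make sense both in the metatheory and in type theory, where complexes and inclusions form sets.

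Fix $V : \U_1$ and $\El : V \to \U_0$. By recursion \emph{in the metatheory} we define types
$\Tel_n(V)$, families $\Mat_n(A,K)$ over them, and restrictions $f \cdot u$:
\begin{align*}
  \Tel_0(V) &:= 1, &
  \Tel_{n+1}(V) &:= \textstyle\sum_{A : \Tel_n(V)} \bigl(\Mat_n(A,\partial^n) \to V\bigr),\\
  \Mat_0(A,K) &:= 1, &
  \Mat_{n+1}((A,X),K) &:= \textstyle\sum_{f : \Mat_n(A,K)} \prod_{\tau \in K_n}
     \El\,X(f \cdot \partial\tau),\\
  f\cdot u &:= f \text{ at height } 0, &
  (f,x) \cdot u &:= (f \cdot u, (x_{u\tau})_{\tau}).
\end{align*}
The product here is an iterated binary product. Restriction is well typed because, inductively,
$(f \cdot u)\cdot w \equiv f \cdot (uw)$. For $V = \U_0$ this is the usual type of semisimplicial
types with $n$ levels~\cite{KS17,ACKS23}.

\subsection{Acyclic types}

Let $F$ be the higher inductive type with a point, two loops $a,b$, and two $2$-cells $a^5 = b^3$ and
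$b^3 = (ab)^2$. Buchholtz, de Jong and Rijke~\cite{BdJR24} prove that $F$ is acyclic, meaning that its
suspension is contractible. They also show that this makes every identity type \emph{$F$-null}: the
constant map $(x = y) \to (F \to x = y)$ is an equivalence.

Write $\eta : X \to \bigcirc X$ for nullification at $F$. A type is \emph{$F$-connected} if its
nullification is contractible, and a map is $F$-connected if its fibers are. We use the following
facts about modalities~\cite{RSS20}. The operation $\bigcirc$ preserves finite products.
The $F$-connected maps include $\eta$ and are closed under composition. Precomposition with an
$F$-connected map is an equivalence on sections of any family of $F$-null types. Since propositions
are $F$-null, $\eta$ is surjective. Since identity types are $F$-null, we obtain:

\begin{lem}\label{lem:epi}
  If $q : N \to A$ is $F$-connected and $h,k : A \to Z$, then precomposition
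  $\prod_{x} (h x = k x) \to \prod_{\nu} (h(q\nu) = k(q\nu))$ is an equivalence.
\end{lem}

We need two further observations.

\begin{lem}\label{lem:involution}
  Let $\iota$ be an involution of a set $D$ such that $(D,\iota)$ is isomorphic to $2 \times \N$ with
  the swap of $2$. Every map from $\mathrm{BAut}(D)$ to an $F$-null type sends the loop $\iota$ to a
  merely trivial loop.
\end{lem}
\begin{proof}
  The permutations $a = (1\,2\,3\,4\,5)$ and $b = (2\,5\,4)$ satisfy $a^5 = b^3 = (ab)^2 = 1$ in
  $A_5$, and $ab \neq 1$. Under left multiplication on $A_5 \times \N$, the element $ab$ acts as an
  involution isomorphic to the swap, hence to $\iota$. We thus obtain a map $F \to \mathrm{BAut}(D)$
  sending $ab$ to $\iota$. Its composite with a map to an $F$-null type is constant.
\end{proof}

Call a map $h$ out of a connected type \emph{loop-trivial} if, for some point $y$ and hence for all,
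there merely is a homotopy $\prod_{p : y = y} \ap_h(p) = \refl$. This property is invariant under
homotopy and under composition with any map on either side. A map out of a product is loop-trivial
if it is so in each variable, because $\ap$ sends a pair of loops to the composite of their images.

\begin{lem}\label{lem:telescope}
  If $Y$ is connected and $h : Y \to Y$ is loop-trivial, then the colimit of
  $Y \xrightarrow{h} Y \xrightarrow{h} \cdots$ is contractible.
\end{lem}
\begin{proof}
  We are proving a proposition, so we may assume that $Y$ and $h$ are pointed and that $\Omega h$ is
  constant. Loop spaces commute with sequential colimits~\cite{SvDR20}, and a sequential colimit of
  constant maps is contractible. So the colimit is connected with contractible loop space.
\end{proof}

\section{Semisimplicial types from enumerations}
\label{sec:construction}

\subsection{Enumerations}
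\label{sec:enum}

Let $\Prop$ be the type of propositions in $\U_0$, and let
$X_\bot := \sum_{\phi : \Prop}(\phi \to X)$ be the type of partial elements of $X$. Given a set
$\Lambda$, an \emph{enumeration} of $X$ is a map $e : \Lambda \to X_\bot$. It is \emph{universal} if
every enumeration of $X$ is merely of the form $e \circ f$ for some $f : \Lambda \to \Lambda$.

\begin{axE}
  We are given $\Lambda : \U_1$ such that:
  \begin{enumerate}
  \item[(E1)] $\Lambda$ is inhabited, has decidable equality, and is merely equivalent to both
    $\Lambda \times \Lambda$ and $\N \times \Lambda$;
  \item[(E2)] for every $X : \Lambda \to \U_0$, the type $\sum_\lambda X_\lambda$ merely has a
    universal enumeration.
  \end{enumerate}
\end{axE}

Both clauses are propositions. We assume the axiom for the rest of this section.

A \emph{$\Lambda$-set} is a type merely equivalent to $\sum_\lambda \phi(\lambda)$ for some
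$\phi : \Lambda \to \Prop$. By (E1), $\Lambda$-sets have decidable equality and are closed under
finite products, decidable subsets, and products with $\N$ or $\Lambda$. If $T$ is a $\Lambda$-set and
$X : T \to \U_0$, then $\sum_t X_t$ can be reindexed over $\Lambda$, so it merely has a universal
enumeration.

A \emph{family} in $X$ is a set $T : \U_1$ with decidable equality together with a map $p : T \to X$.
Families have sums indexed by any set $I$ with decidable equality, and we write $I \cdot w$ for the
sum of $I$ copies of $w$. A total or partial element $x$ gives a family $[x]$ indexed by its domain.
An enumeration $e$ gives the family $|e| := \sum_\lambda [e\lambda]$. Define
\[
  W(X) := \{\, w \mid w \text{ is merely equal to } \Lambda \cdot |e|
  \text{ for a universal enumeration } e \,\}.
\]
The index set of any $w : W(X)$ is a $\Lambda$-set.

\begin{lem}\label{lem:W}
  Suppose that $X$ merely has a universal enumeration, and let $x : X$.
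  \begin{enumerate}
  \item $W(X)$ is connected.
  \item Each $w : W(X)$ is merely equal to $\N\cdot w$, to $w + w$, and to $w + \N \cdot [x]$.
  \item A family $w$ lies in $W(X)$ if and only if $w + [x]$ does.
  \end{enumerate}
  Part (1) and the first two equations of (2) do not require $x$.
\end{lem}
\begin{proof}
  All claims are propositions, so we choose witnesses freely. Let $e$ be universal and put
  $w = \Lambda\cdot|e|$. By (E1) we have $w = \N\cdot w$, and hence $w = w + w$. It follows that $w$
  absorbs its summands: if $w = v + v'$ then $w = \N\cdot v + \N\cdot v'$, so
  \begin{equation}\label{eq:absorb}
    w = v + w = \N\cdot v + w .
  \end{equation}
  Let $e' = e \circ f$ be any enumeration. Since $\Lambda \simeq \Lambda\times\Lambda$, we can write
  $w = \sum_{i,j,\lambda : \Lambda}[e\lambda]$. The decidable condition $\lambda = f(j)$ cuts out the
  summand $\sum_{i,j}[e(fj)] = \Lambda\cdot|e'|$.

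  If $e'$ is also universal and $w' = \Lambda\cdot|e'|$, then \eqref{eq:absorb} and symmetry give
  $w = w' + w = w'$. This proves (1). Taking $e'$ constant at $x$ shows that $[x]$ is a summand of
  $w$. Now \eqref{eq:absorb} completes (2) and gives the forward direction of (3).

  Conversely, if $w + [x]$ lies in $W(X)$, then $w$ arises from some $\N \cdot (T,p)$ in $W(X)$ by
  deleting one index $(k,t)$. Equality in $T$ is decidable, so we can close the gap by shifting the
  indices $(k',t)$ with $k' > k$. This shows $w = \N\cdot(T,p)$.
\end{proof}

Thus the axiom singles out a component of the type of families, although it does not provide a point
of that component.

\subsection{An acyclic type of covers}

\begin{prop}\label{prop:conf}
  To each $X : \U_1$ which merely has a universal enumeration we can assign a type $\Conf(X)$, a
  family of $\Lambda$-sets $S_c$ for $c : \Conf(X)$, and maps $\ev_c : S_c \to X$, with the following
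  property. For every finite set $I$ and every $x : I \to X$, the type
  \[
    \Conf(X;x) := \sum_{c : \Conf(X)}\ \sum_{s : I \hookrightarrow S_c}\ \prod_{i : I}
    \bigl(\ev_c(s\,i) = x\,i\bigr)
  \]
  is $F$-connected.
\end{prop}

The proof rests on an infinite repetition argument. Write $W = W(X)$ and $Y = \bigcirc W$, and note
that $Y$ is connected. Since $\bigcirc$ preserves finite products, operations on $W$ and homotopies
between them extend to $Y$. We mark the extensions with a bar. By Lemma~\ref{lem:W}, $W$ is closed
under $\sigma(w) := \N\cdot w$ and under $m(w,w') := w + w'$.

\begin{lem}\label{lem:swindle}
  The map $\bar\sigma : Y \to Y$ is loop-trivial.
\end{lem}
\begin{proof}
  For $w_-,w_0,w_+ : W$, let $t(w_-,w_0,w_+)$ be the sum over $z : \Z$ of $w_-$, $w_0$ or $w_+$
  according to the sign of $z$. This lies in $W$, since by connectedness it suffices to check the case
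  of three equal arguments. Reindexing along $z \mapsto z+1$ gives a homotopy
  \[
    H(w,w') : t(w,w',w') = t(w,w,w').
  \]
  Choose $w_1 : W$, and put $w = (2\times\N)\cdot w_1$ and $y = \eta w$. Then
  $t(w,w,w) = D\cdot w_1$ for $D = \Z\times 2\times\N$, and the loop $H(w,w)$ is induced by the
  permutation $(z,\epsilon,k)\mapsto(z+1,\epsilon,k)$. This permutation is $\iota_1 \circ \iota_0$,
  where
  \[
    \iota_j(z,\epsilon,k) = (j - z,\,1-\epsilon,\,k).
  \]
  Lemma~\ref{lem:involution} applies to both involutions and the map $D' \mapsto \eta(D'\cdot w_1)$.
  Hence $\ap_\eta H(w,w)$ is trivial, and so is its conjugate $\bar H(y,y)$.

  For $p : y = y$, naturality of the homotopy $\bar H(-,y)$ now gives
  \[
    \ap_{\bar t(-,y,y)}(p) = \ap_{\bar t(-,y,y)}(p)\cdot\ap_{\bar t(y,-,y)}(p).
  \]
  Cancelling, we see that $\bar t(y,-,y)$ is loop-trivial. This map is homotopic to
  $\bar m(-,y')$ for $y' = \eta((\Z\setminus 0)\cdot w)$. As $Y$ is connected and $\bar m$ is
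  commutative, $\bar m$ is loop-trivial in each variable, hence loop-trivial. Finally, a bijection
  $\N\simeq\N+\N$ gives a homotopy from $\bar\sigma$ to $\bar m\circ(\bar\sigma,\bar\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
  Let $\Conf(X)$ be the colimit of $W \xrightarrow{\sigma} W \xrightarrow{\sigma}\cdots$. Write $T_w$
  for the index set of $w$. The injections $T_w \to T_{\sigma w}$ given by $t \mapsto (0,t)$ form a
  sequence of families over this sequence. By~\cite{SvDR20}, such a sequence determines a family over
  the colimit. Its fibers are the colimits of the fibers, and its total space is naturally the colimit
  of the total spaces. Call this family $S$. Its fiber over the image of $w$ is the colimit of
  $T_w \to \N\times T_w\to \N \times \N \times T_w \to \cdots$. This is equivalent to $\N\times T_w$,
  so it is a $\Lambda$-set. The maps $T_w \to X$ commute with the injections and therefore induce
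  $\ev$.

  Since $I$ is finite, forming the set of injections out of $I$ commutes with sequential colimits of
  injections of sets. Applying the same theorem to the sets $I \hookrightarrow T_w$ and taking fibers
  over $x$, we see that $\Conf(X;x)$ is a sequential colimit of copies of
  \[
    W_x := \sum_{(T,p) : W}\ \sum_{s : I\hookrightarrow T}\ \prod_{i:I} \bigl(p(s\,i) = x\,i\bigr).
  \]
  Put $[x] := \sum_i [x\,i]$. By decidable equality and Lemma~\ref{lem:W}(3), the map
  $w \mapsto w + [x]$, with the new indices marked, is an equivalence $W \simeq W_x$. Under this
  equivalence the transition map becomes
  \[
    h(w) = \sigma(w) + \N_{>0}\cdot[x].
  \]
  By Lemma~\ref{lem:W}(2), adding $\N_{>0}\cdot[x]$ is an endomap of $W$. So $\bar h$ factors through
  $\bar\sigma$ and is loop-trivial. The colimits of $h$ and of $\bar h$ have the same maps into
  $F$-null types, and the latter colimit is contractible by Lemma~\ref{lem:telescope}.
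\end{proof}

\subsection{Presentations}

We can now state the invariant of the recursion. Complexes and inclusions in this subsection are
internal.

\begin{defi}
  A \emph{presentation} consists of:
  \begin{enumerate}
  \item a type $\Sk(K) : \U_0$ for each complex $K$;
  \item a type $G : \U_2$ and, for $g : G$, $\Lambda$-sets $\Nm_g(K)$ of \emph{names}, with
    restrictions $v \mapsto v\cdot u$ along inclusions satisfying $(v\cdot u)\cdot w = v\cdot(uw)$;
  \item $F$-connected maps $q_K : \sum_{g : G}\Nm_g(K) \to \Sk(K)$;
  \item for each $u : K \to L$, a map $r_u : \Sk(L)\to\Sk(K)$ and a homotopy
    $\rho_u(g,v) : r_u(q_L(g,v)) = q_K(g,v\cdot u)$.
  \end{enumerate}
\end{defi}

Presentations form a type in $\U_3$. Paths between names, and paths between inclusions, are unique
when they exist, so we suppress transport along them.

The definition says nothing about composing the maps $r_u$. Nevertheless, for inclusions
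$w : J \to K$ and $u : K \to L$, Lemma~\ref{lem:epi} provides a homotopy
$\cmp_{u,w}(f) : r_w(r_u f) = r_{uw}f$ together with an identification
\begin{equation}\label{eq:cmp}
  \cmp_{u,w}(q_L(g,v)) =
  \ap_{r_w}(\rho_u(g,v))\cdot\rho_w(g,v\cdot u)\cdot\rho_{uw}(g,v)^{-1}.
\end{equation}

\begin{prop}\label{prop:step}
  Given a presentation, a number $n : \N$ and a family $X : \Sk(\partial^n)\to\U_0$, we can construct
  a presentation with
  \[
    \Sk'(K) \equiv \sum_{f : \Sk(K)}\ \prod_{\tau : K_n} X(r_{\partial\tau}f).
  \]
\end{prop}
\begin{proof}
  \emph{Names.} For $g : G$ put $X_g := \sum_{b : \Nm_g(\partial^n)} X(q(g,b))$. This type merely has
  a universal enumeration, so we may set $G' := \sum_{g}\Conf(X_g)$. Fix $(g,c) : G'$. For
  $b : \Nm_g(\partial^n)$, let $S_c(b)\subseteq S_c$ consist of those $s$ for which $\ev_c(s)$ has
  first component $b$. For such $s$ let $\alpha(s) : X(q(g,b))$ be the second component. Define
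  \[
    \Nm'_{(g,c)}(K) := \sum_{v : \Nm_g(K)}
    \Bigl\{\, s : \prod_{\tau : K_n} S_c(v\cdot\partial\tau) \Bigm|
      \text{the } s_\tau \text{ are distinct in } S_c \Bigr\}.
  \]
  This is a decidable subset of a finite product of $\Lambda$-sets, hence a $\Lambda$-set. Restriction
  is $(v,s)\cdot u := (v\cdot u,\ \tau\mapsto s_{u\tau})$. It preserves distinctness because $u$ is
  injective, and it respects composition.

  \emph{The maps $q'$.} Define
  \[
    q'_K((g,c),(v,s)) :=
    \bigl(q_K(g,v),\ \tau\mapsto (\rho_{\partial\tau}(g,v)^{-1})_*\,\alpha(s_\tau)\bigr).
  \]
  This map factors as
  \[
    \sum_{(g,c)}\Nm'_{(g,c)}(K) \longrightarrow
    \sum_{g,v}\prod_\tau X(q(g,v\cdot\partial\tau)) \simeq
    \sum_{g,v}\prod_\tau X(r_{\partial\tau}\,q(g,v)) \longrightarrow \Sk'(K).
  \]
  The fiber of the first map over $(g,v,x)$ is
  $\Conf(X_g;\ \tau\mapsto(v\cdot\partial\tau,x_\tau))$, which is $F$-connected by
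  Proposition~\ref{prop:conf}. The fibers of the last map are fibers of $q_K$. Hence $q'_K$ is
  $F$-connected.

  \emph{Restrictions.} For $u : K\to L$ define
  \[
    r'_u(f,x) := \bigl(r_u f,\ \tau\mapsto(\cmp_{u,\partial\tau}(f)^{-1})_*\,x_{u\tau}\bigr).
  \]
  It remains to give $\rho'_u$ at $((g,c),(v,s))$. In the first component we take $\rho_u(g,v)$. In the
  second, fix $\tau : K_n$ and write $w = \partial\tau$. After transport along $\rho_u(g,v)$, the left
  side is the transport of $\alpha(s_{u\tau})$ along
  \[
    \rho_{uw}(g,v)^{-1}\cdot\cmp_{u,w}(q_L(g,v))^{-1}\cdot\ap_{r_w}(\rho_u(g,v)).
  \]
  The right side is its transport along $\rho_w(g,v\cdot u)^{-1}$. These two paths are equal
  by~\eqref{eq:cmp}.
\end{proof}

The output of this proposition has the same type as its input, so it can be iterated.

\begin{defi}\label{def:sst}
  By recursion on $n : \N$ we define a type $\SST_V(n) : \U_1$ together with a presentation for each
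  $A : \SST_V(n)$, whose first component we write $\Sk_n(A,-)$. Let $\SST_V(0) := 1$, with the
  presentation in which every type is $1$. Let
  \[
    \SST_V(n+1) := \sum_{A : \SST_V(n)}\bigl(\Sk_n(A,\partial^n)\to V\bigr),
  \]
  and assign to $(A,X)$ the result of applying Proposition~\ref{prop:step} to the presentation of $A$
  and the family $\El\circ X$.
\end{defi}

\subsection{Correctness}

We must still show that the homotopies obtained from names produce the intended types.

\begin{thm}\label{thm:main}
  For every numeral $n$ there is an equivalence $e_n : \Tel_n(V) \to \SST_V(n)$, and these commute
  with the projections from height $n+1$ to height $n$. For every external complex $K$ there is an
  equivalence $\Sk_n(e_nA,K)\simeq\Mat_n(A,K)$, and these commute with restriction up to homotopy.
\end{thm}
\begin{proof}
  We use induction in the metatheory. In context $A : \Tel_n(V)$, consider the presentation of $e_nA$.
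  Alongside $e_n$ we construct the following, for all external complexes and inclusions:
  \begin{enumerate}
  \item[(a)] equivalences $\varphi_K : \Sk(K)\to\Mat_n(A,K)$;
  \item[(b)] types $\Nm^\circ_g(K)$ with restrictions satisfying
    $(v\cdot u)\cdot w\equiv v\cdot(uw)$, and equivalences $\psi : \Nm^\circ_g(K)\to\Nm_g(K)$ which
    commute with restriction;
  \item[(c)] terms $q^\circ_K(g,v) : \Mat_n(A,K)$ satisfying
    $q^\circ_K(g,v\cdot u)\equiv q^\circ_L(g,v)\cdot u$, and homotopies
    $\theta_K(g,v) : \varphi_K(q_K(g,\psi v)) = q^\circ_K(g,v)$.
  \end{enumerate}
  At height $0$ all these types are $1$. At any height, Lemma~\ref{lem:epi} applied to $q_L$ turns the
  data into homotopies $h_u(f) : \varphi_K(r_uf) = \varphi_L(f)\cdot u$ such that
  \begin{equation}\label{eq:h}
    h_u(q_L(g,\psi v)) =
    \ap_{\varphi_K}(\rho_u(g,\psi v))\cdot\theta_K(g,v\cdot u)\cdot
    \ap_{(-\cdot u)}(\theta_L(g,v))^{-1}.
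  \end{equation}
  These give the last claim of the theorem.

  For the inductive step put $e_{n+1}(A,X) := (e_nA,\ X\circ\varphi_{\partial^n})$, which is an
  equivalence lying over $e_n$. For (a), take the equivalence
  \[
    \varphi'_K(f,x) := \bigl(\varphi_Kf,\ (h_{\partial\tau}(f)_*\,x_\tau)_{\tau}\bigr).
  \]
  For (b), let an element of $\Nm'^\circ_{(g,c)}(K)$ be a tuple consisting of $v : \Nm^\circ_g(K)$, an
  element $s_\tau : S_c(\psi(v\cdot\partial\tau))$ for each $\tau\in K_n$, and a proof of
  $s_\tau\neq s_{\tau'}$ for each pair $\tau\neq\tau'$. Restriction acts on $v$ and selects among the
  other components, so it composes judgmentally. The equivalence with $\Nm'_{(g,c)}(K)$ applies
  $\psi$ to $v$ and turns tuples into functions. For (c), put
  \[
    q'^\circ_K((g,c),(v,s)) :=
    \bigl(q^\circ_K(g,v),\ (\theta_{\partial^n}(g,v\cdot\partial\tau)_*\,\alpha(s_\tau))_\tau\bigr).
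  \]
  This is well typed, and commutes judgmentally with restriction, by the equations in (b) and (c) at
  height $n$.

  Finally we give $\theta'_K$. Its first component is $\theta_K(g,v)$. In the component at $\tau$, with
  $w=\partial\tau$, we must compare the transports of $\alpha(s_\tau)$ along
  \[
    \ap_{\varphi_{\partial^n}}(\rho_w(g,\psi v))^{-1}\cdot h_w(q_K(g,\psi v))\cdot
    \ap_{(-\cdot w)}(\theta_K(g,v))
  \]
  and along $\theta_{\partial^n}(g,v\cdot w)$. These paths are equal by~\eqref{eq:h}.
\end{proof}

\section{Changing modes}
\label{sec:modal}

We now work in MTT~\cite{GKNB21}, with the type theory of Section~\ref{sec:background} at each mode
and with universes closed under modal types. The mode theory is poset-enriched. It has modes $s,t$
and modalities $\delta : s\to t$ and $\gamma : t\to s$ with
\[
  \gamma\circ\delta = 1, \qquad \delta\circ\gamma\le 1 .
\]
This is a fragment of the mode theory for guarded recursion in~\cite{AKGB24}. We write $\Delta$ and
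$\Gamma$ for the modal types of $\delta$ and $\gamma$, and $x :^{\mu} A$ for a variable annotated by
$\mu$.

We assume \emph{modal extensionality}: the type $\md_\mu(a) = \md_\mu(b)$ is canonically equivalent to
the modal type of $a = b$. This is a theorem of Cubical MTT~\cite{AKGB24}. It implies that modalities
preserve equivalences. They also preserve dependent sums, and composition of modalities gives an
equivalence $\un : \Gamma\Delta B\to B$ with $\un(\md_\gamma(\md_\delta\,b))\equiv b$.

\begin{lem}\label{lem:ff}
  For types $A,B$ at mode $s$, the map $(A\to B)\to\Gamma(\Delta A\to\Delta B)$ given by
  $h\mapsto\md_\gamma(\Delta h)$ is an equivalence.
\end{lem}
\begin{proof}
  The inverse sends $\md_\gamma(k)$ to the function $h(a) := \un(\md_\gamma(k(\md_\delta\,a)))$. One
  composite is the identity by computation. For the other, modal and function extensionality reduce
  the claim to $k(\md_\delta\,a) = \md_\delta(h\,a)$ for $a :^\delta A$. This is an instance of
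  \[
    z = \md_\delta(\un(\md_\gamma\,z)) \qquad (z :^{\delta\circ\gamma}\Delta B),
  \]
  where $z$ is used on the left through $\delta\circ\gamma\le1$. By modal induction framed by
  $\delta\circ\gamma$ we may assume $z = \md_\delta\,b$, and then both sides compute to
  $\md_\delta\,b$.
\end{proof}

Given $(V,\El)$ at mode $s$, we equip $\Delta V$ with the family
$\El(\md_\delta\,v) :\equiv \Delta(\El\,v)$.

\begin{thm}\label{thm:modal}
  Assume Axiom~E at mode $t$. At mode $s$ there is a term $\SST^s_V : \N\to\U_1$ such that, for every
  numeral $n$,
  \[
    \SST^s_V(n)\equiv\Gamma(\SST_{\Delta V}(n))\simeq\Tel_n(V).
  \]
  These equivalences commute with the projections.
\end{thm}
\begin{proof}
  Recursion gives a map $\N\to\Gamma\N$ which sends each numeral $n$ to $\md_\gamma(n)$. Composing it
  with $\md_\gamma(n)\mapsto\Gamma(\SST_{\Delta V}(n))$ defines the term. By Theorem~\ref{thm:main} it
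  remains to prove $\Tel_n(V)\simeq\Gamma\,\Tel_n(\Delta V)$.

  By induction in the metatheory we define terms at mode $t$,
  \[
    d_n(A) : \Tel_n(\Delta V), \qquad j_K(f) : \Mat_n(d_nA,K),
  \]
  for $A :^\delta\Tel_n(V)$ and $f :^\delta\Mat_n(A,K)$. They will satisfy
  $j_K(f\cdot u)\equiv j_L(f)\cdot u$ and the following induction principle.
  \begin{itemize}
  \item[$(*)$] For every family $B$ over $\Mat_n(d_nA,K)$ and every term $b(f) : B(j_Kf)$, there is a
    section $\tilde b$ of $B$ with $\tilde b(j_Kf)\equiv b(f)$.
  \end{itemize}
  Height $0$ is trivial. At height $n+1$, use $(*)$ to obtain
  $\tilde X : \Mat_n(d_nA,\partial^n)\to\Delta V$ with $\tilde X(j f)\equiv\md_\delta(Xf)$, and put
  \[
    d_{n+1}(A,X) := (d_nA,\tilde X), \qquad
    j_K(f,x) := \bigl(j_Kf,\ (\md_\delta\,x_\tau)_\tau\bigr).
  \]
  The second term is well typed because
  $\El\,\tilde X(j_K(f)\cdot\partial\tau)\equiv\Delta(\El\,X(f\cdot\partial\tau))$, and it commutes
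  judgmentally with restriction. To prove $(*)$ at height $n+1$, apply $(*)$ at height $n$ to the first
  component and then modal induction to each of the others.

  By $(*)$ and modal induction, $j_K$ induces an equivalence
  $\Delta\Mat_n(A,K)\simeq\Mat_n(d_nA,K)$. Since $\gamma\circ\delta=1$, we have a map
  $A\mapsto\md_\gamma(d_nA)$ from $\Tel_n(V)$ to $\Gamma\,\Tel_n(\Delta V)$. As $\Gamma$ preserves
  dependent sums, the map at height $n+1$ lies over the one at height $n$. On the fiber over $A$ it is
  \[
    \bigl(\Mat_n(A,\partial^n)\to V\bigr)\longrightarrow
    \Gamma\bigl(\Mat_n(d_nA,\partial^n)\to\Delta V\bigr)\simeq
    \Gamma\bigl(\Delta\Mat_n(A,\partial^n)\to\Delta V\bigr).
  \]
  This composite is the equivalence of Lemma~\ref{lem:ff}, which completes the induction.
\end{proof}

\section{Semantics}
\label{sec:semantics}

Our metatheory is classical, with arbitrarily large inaccessible cardinals. We use the interpretation
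of HoTT in Grothendieck $\infty$-toposes~\cite{Shu19,LS20}, in which a universe classifies the
relatively $\kappa$-compact maps for a sufficiently large inaccessible $\kappa$. It is enough for us
that universes be closed under higher inductive types up to equivalence.

\subsection{Localic $\infty$-toposes}

\begin{thm}\label{thm:localic}
  Let $\mathcal F$ be a Grothendieck $\infty$-topos in which every object admits an effective
  epimorphism from a coproduct of subterminal objects. For instance, $\mathcal F$ may be sheaves on a
  locale or presheaves on a poset. Then Axiom~E holds in $\mathcal F$ whenever the inaccessible
  $\kappa$ interpreting $\U_0$ is large enough.
\end{thm}
\begin{proof}
  Take $\kappa$ so large that the subterminal objects are $\kappa$-compact and fewer than $\kappa$, and
  that mapping spaces between $\kappa$-compact objects are $\kappa$-small. Let $\Lambda$ be the
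  coproduct of $\kappa$ copies of $1$. Clause (E1) holds because it holds for the set $\kappa$, and the
  constant object functor preserves finite limits and colimits.

  By hypothesis, a proposition holds in a context as soon as it holds after pulling back along every
  map from a subterminal object. For (E2) it therefore suffices to consider a family
  $(X_\lambda)_{\lambda<\kappa}$ of $\kappa$-compact objects over a subterminal object $O$. Put
  $Y = \coprod_\lambda X_\lambda$.

  A section of $Y_\bot$ over $O$ is a pair of a subobject $O'\le O$ and a map $O'\to Y$. The object $Y$
  is the $\kappa$-filtered colimit of its $\kappa$ initial sub-coproducts, each of which is
  $\kappa$-compact. Hence there are at most $\kappa$ such pairs up to equivalence, and there is at least
  one. List representatives of all of them, with repetitions, to obtain $e : \Lambda\to Y_\bot$ over
  $O$.

  To see that $e$ is universal, it again suffices to consider an enumeration $e'$ over a subterminal
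  object $O_1\le O$. This is a $\kappa$-indexed list of pairs $(O'\le O_1,\ O'\to Y)$. Each is the
  restriction to $O_1$ of the same pair regarded as a section over $O$. So for each $\lambda$ we can
  choose an index $f(\lambda)$ and a path $e(f\lambda) = e'(\lambda)$ over $O_1$. Since $\Lambda$ is a
  coproduct, these choices assemble into $f$ and a path $e\circ f = e'$.
\end{proof}

\begin{rem}
  Axiom~E thus implies neither excluded middle nor countable choice, both of which fail for sheaves on
  $\mathbb R$. Nor does it imply Whitehead's principle, which fails for sheaves on the Hilbert
  cube~\cite[\S6.5.4]{Lur09}.

  It does imply that every small type is merely covered by a set, and this fails in the
  $\infty$-topos of functors from finite spaces to spaces. There the terminal object and the inclusion
  functor are corepresentable, hence projective. A cover would therefore exhibit the inclusion as a
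  retract of a $0$-truncated object. This is why a second mode is needed to reach all
  $\infty$-toposes.
\end{rem}

\subsection{Arbitrary $\infty$-toposes}

Let $\El\to V$ be a map in an $\infty$-topos. The object $\Tel_n(V)$ has the usual description by Reedy
diagrams~\cite{Shu15,KS17}. A map $Z\to\Tel_n(V)$ is a semisimplicial object $A$ over $Z$ in degrees
below $n$, together with a map $M_jA\to V$ classifying each matching map $A_j\to M_jA$. For
$V = \U_0$, it is just a truncated semisimplicial object with small fibers.

\begin{thm}\label{thm:all}
  Let $\mathcal E$ be a Grothendieck $\infty$-topos and $\El\to V$ a map in $\mathcal E$. Choose any
  left exact localization $i : \mathcal E\hookrightarrow\Psh(\mathcal A)$. There are a poset $P$ and an
  adjunction
  \[
    \Delta : \Psh(\mathcal A)\rightleftarrows\Psh(P) : \Gamma
  \]
  with the following properties.
  \begin{enumerate}
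  \item Both functors are right adjoints, and the unit $1\to\Gamma\Delta$ is invertible.
  \item Axiom~E holds in $\Psh(P)$, for universes which classify $\Delta iV$ and its family.
  \item For all $n$ there are equivalences $i\,\Tel_n(V)\simeq\Gamma(\SST_{\Delta iV}(n))$, commuting
    with the projections.
  \end{enumerate}
  When $\mathcal E$ is a presheaf $\infty$-topos, $i$ may be taken to be the identity.
\end{thm}
\begin{proof}
  Every small $\infty$-category is the localization of a poset at a class of arrows. This follows from
  the theorem of Barwick and Kan that relative categories model $\infty$-categories and that the
  cofibrant ones are relative posets~\cite{BK12}; see~\cite{MG19} for the comparison with localization.
  Choose a localization $f : P\to\mathcal A$. Let $\Delta$ be restriction along $f$, and let $\Gamma$ be
  right Kan extension. The functor $\Delta$ has a left adjoint, and it is fully faithful by the
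  universal property of $f$. This proves (1), and (2) follows from Theorem~\ref{thm:localic}.

  The functor $i$ preserves finite limits and dependent products, so
  $i\,\Tel_n(V)\simeq\Tel_n(iV)$. Put $V' = iV$. Since $\Delta$ preserves finite limits, it preserves
  matching objects. The description above therefore gives maps
  \[
    \Map(Z,\Tel_n(V'))\longrightarrow\Map(\Delta Z,\Tel_n(\Delta V')),
  \]
  natural in $Z$ and compatible with the projections. These are equivalences by induction on $n$: on the
  fibers over a diagram $A$ of height $n$, the map at height $n+1$ is
  $\Map(M_nA,V')\to\Map(\Delta M_nA,\Delta V')$, and $\Delta$ is fully faithful. By adjunction,
  $\Tel_n(V')\simeq\Gamma\,\Tel_n(\Delta V')$. Theorem~\ref{thm:main}, interpreted in $\Psh(P)$, now
  gives (3).
\end{proof}

\begin{rem}
  The right side of (3) is the expression of Theorem~\ref{thm:modal}, with $\Psh(\mathcal A)$ as mode
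  $s$ and $\Psh(P)$ as mode $t$. The term $\SST$ belongs to ordinary HoTT, and we have checked the modal
  step directly in $\infty$-categories. We therefore neither use nor claim a strictification theorem
  for models of MTT.
\end{rem}

\section{Higher categories with guarded recursion}
\label{sec:cats}

The guarded mode theory of~\cite{AKGB24} extends ours by a later modality at mode $t$. Its intended
semantics takes $t$ to be presheaves on $\omega$, where Axiom~E holds for presheaves of spaces by
Theorem~\ref{thm:localic}. Both of our definitions therefore apply in this setting.

\begin{cor}
  In guarded Cubical MTT with the type formers of Sections~\ref{sec:background} and~\ref{sec:modal},
  Axiom~E at mode $t$ suffices to define, at each mode, the type of untruncated semisimplicial types and
  the type of complete semi-Segal types.
\end{cor}
\begin{proof}
  At mode $t$ take $V=\U_0$, and let $\SST(\omega)$ be the limit of the tower of projections
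  $\SST_V(n+1)\to\SST_V(n)$. An element $A$ is \emph{Segal} if, for all $n\ge2$, the restriction of
  $\Sk_{n+1}(A,-)$ from the full $n$-simplex to its spine is an equivalence. This is a single internal
  statement, since $n$ and the two complexes are internal. The completeness condition of Capriotti and
  Kraus~\cite{CK18} mentions only points, edges and triangles, so it can be stated using
  Theorem~\ref{thm:main} at height $3$.

  At mode $s$, use the tower of Theorem~\ref{thm:modal}. Complexes and inclusions are coded by natural
  numbers and so can be moved under $\Gamma$. We may therefore assign to $\md_\gamma(A)$ the types
  $\Gamma\,\Sk_n(A,K)$ and the maps $\Gamma r_u$. For numerals, and for $A$ corresponding to
  $A' : \Tel_n(\U_0)$, the proofs of Theorems~\ref{thm:main} and~\ref{thm:modal} identify these with
  $\Gamma\Delta\Mat_n(A',K)\simeq\Mat_n(A',K)$ and its restriction maps. The same definitions now apply.
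\end{proof}

Complete semi-Segal types are the standard candidate for $(\infty,1)$-categories in HoTT. Without
semisimplicial types, their definition could be given only up to a fixed truncation
level~\cite{CK18}.

\section{Related work}

\paragraph*{Extensions by new judgments}
Voevodsky's HTS~\cite{Voe13} and two-level type theory~\cite{ACKS23} define semisimplicial types using
a strict equality, together with a principle relating the strict and fibrant natural numbers. Displayed
type theory~\cite{KS23} is a multimodal theory which defines them coinductively through a new
judgmental operator. Simplicial type theory~\cite{RS17,GWB26} treats $\infty$-categories synthetically
in a topos of simplicial objects. Our definition uses only the general-purpose rules of MTT, a set
$\Lambda$, and propositions about it. Herbelin~\cite{Her15} carried out the recursion for sets. Recent
analyses of the obstruction for untruncated types are given in~\cite{HR26,Alt26}.

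\paragraph*{Acyclic groups}
The idea of presenting a homotopy type by set-level data and an acyclic map is due to Kan and
Thurston~\cite{KT76}. Lemma~\ref{lem:swindle} adapts the repetition arguments which show that large
automorphism groups are acyclic~\cite{Mat71,HM83,Ber89}. Those arguments are homological. We argue with
loop spaces after nullification in order to avoid Whitehead's principle. The identification of
epimorphisms with acyclic maps in HoTT, and the treatment there of Hatcher's complex $F$, come
from~\cite{BdJR24}. The absorption argument in Lemma~\ref{lem:W} is the familiar Eilenberg swindle.

\paragraph*{Localic covers}
Enumerating objects by partial maps is the device by which Joyal and Tierney cover a topos by a
locale~\cite{JT84}. Joyal and Moerdijk showed that such a cover can be chosen to preserve
cohomology~\cite{JM90}. Theorem~\ref{thm:all} uses the presheaf analogue provided by~\cite{BK12}. The
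coreflective mode theory is from~\cite{GKNB21}, and modal extensionality is from~\cite{AKGB24}.

\section{Conclusions}

Two adjoint modalities and one axiom suffice to define semisimplicial types and
$(\infty,1)$-categories. The axiom is confined to an auxiliary mode, and the construction computes the
intended classifier in every Grothendieck $\infty$-topos. Over a locale the auxiliary mode can be
dropped.

Several questions remain. We have validated Axiom~E in $\infty$-toposes, and have not examined it in
the De Morgan cubical models of Cubical MTT. We do not know whether some variant of it admits
computation rules. We also do not know whether the auxiliary mode can be avoided for sheaves on an
arbitrary $1$-site, where sets still cover but need not have decidable equality.

\end{document}
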